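\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\KL}{KL}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The size of universal triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of H\"aggkvist and Hell from 1993 provides, for every $d$, a finite triangle-free graph to which all triangle-free graphs of maximum degree $d$ are homomorphic. Their construction has $d^{(2+o(1))d}$ vertices.

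We prove that the smallest such graph has $d^{(1-\gamma+o(1))d}$ vertices, where $\gamma$ is the relative minimum out-degree that forces a directed triangle in an oriented graph. In particular, the constant in the exponent lies between $0.6535$ and $2/3$, and it equals $2/3$ if and only if the triangle case of the Caccetta--H\"aggkvist conjecture is true. The lower bound holds even if only graphs of arbitrarily large girth need to be mapped.

The proof combines entropy inequalities for random regular graphs, an information-theoretic regularity lemma, and the sifting method of Kelley and Meka.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A \emph{homomorphism} from a graph $G$ to a graph $U$ is a map $V(G)\to V(U)$ that preserves adjacency, and $G\to U$ means that one exists. Greedy colouring shows that all graphs of maximum degree $d$ are homomorphic to $K_{d+1}$. If $G$ is triangle-free, it is natural to ask for a triangle-free target. H\"aggkvist and Hell proved that a single target again suffices.

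\begin{theorem}[H\"aggkvist--Hell \cite{HH}]\label{thm:HH}
For every $d$, there is a finite triangle-free graph $U$ such that $G\to U$ for every triangle-free graph $G$ of maximum degree at most $d$.
\end{theorem}

They proved this with any connected graph in place of the triangle, forbidden together with its homomorphic images. Dreyer, Malon and Ne\v set\v ril \cite{DMN} showed how to control the chromatic number of the target as well. Theorem~\ref{thm:HH} is one of the basic examples of a \emph{restricted homomorphism duality}, and Ne\v set\v ril and Ossona de Mendez \cite{NOdM} extended it to all classes of bounded expansion.

These results leave open how large the target has to be. Let $h(d)$ denote the smallest order of a graph $U$ as in Theorem~\ref{thm:HH}. The construction of H\"aggkvist and Hell, studied further by Roberson \cite{Roberson}, works as follows. Colour $G$ with $d^3+1$ colours so that distinct vertices at distance at most $3$ get distinct colours. Label each vertex by a pair $(a,S)$, consisting of its colour and the set of colours of its neighbours. Join two labels $(a,S)$ and $(a',S')$ if $a\in S'$, $a'\in S$ and $S\cap S'=\varnothing$. The graph of labels is triangle-free, so $h(d)\leq d^{(2+o(1))d}$. In the other direction, a routine first-moment calculation with random regular graphs gives $h(d)\geq d^{(1/2-o(1))d}$. We know of no better bounds in the literature.

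\subsection{Universal graphs and directed triangles}
We determine $\log h(d)$ asymptotically. The answer involves a constant from a seemingly unrelated problem. Let
\[
\gamma\coloneqq\sup\Bigl\{\frac{\delta^+(D)}{|D|} : D\text{ is a finite digraph with no directed cycle of length at most }3\Bigr\},
\]
where $\delta^+(D)$ is the minimum out-degree of $D$.

\begin{theorem}\label{thm:main}
As $d\to\infty$, we have $h(d)=d^{(1-\gamma+o(1))d}$.
\end{theorem}

The $r$th power of the directed cycle on $3r+1$ vertices shows that $\gamma\geq\frac13$. Hladk\'y, Kr\'al' and Norin \cite{HKN} proved that $\gamma\leq0.3465$. The triangle case of the Caccetta--H\"aggkvist conjecture \cite{CH} asserts that $\delta^+(D)\geq|D|/3$ forces a directed cycle of length at most $3$. This is equivalent to $\gamma=\frac13$, because substituting a counterexample into each of its own vertices gives one with $\delta^+(D)>|D|/3$. We therefore obtain the following.

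\begin{corollary}
We have $d^{(0.6535-o(1))d}\leq h(d)\leq d^{(2/3+o(1))d}$. Moreover, $h(d)=d^{(2/3+o(1))d}$ if and only if the triangle case of the Caccetta--H\"aggkvist conjecture holds.
\end{corollary}

The digraph enters the upper bound in a simple way. To exclude a triangle, it is enough that one of its vertices is recorded in the labels of the other two. Hence the relation ``does not record'' need only avoid short directed cycles, and each vertex can omit a $\gamma$-fraction of its neighbours. Hashing then reduces the cost of a recorded neighbour to $(1+o(1))\log d$ bits.

Most of the paper is devoted to showing that no other construction does better. We prove this in the following stronger form.

\begin{theorem}\label{thm:lower}
Let $0<\eps<\frac1{10}$, let $d$ be sufficiently large in terms of $\eps$, and let $g$ be arbitrary. If $U$ is triangle-free and $G\to U$ for every graph $G$ of maximum degree at most $d$ and girth at least $g$, then $|U|>d^{(1-\gamma-6\eps)d}$.
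\end{theorem}

The proof recovers the relation ``does not record'' from an arbitrary target $U$. A homomorphism from a random regular graph gives a random edge $(X,Y)$ of $U$. We divide $V(U)$ into types, and say that $X$ \emph{overlooks} $Y$ if $X$ carries noticeably fewer than $\log d$ bits about the type of $Y$. Since $X$ has only $\log|U|$ bits to share among $d$ neighbours, a small $U$ forces it to overlook more than a $\gamma$-fraction of them. This produces short directed cycles of types, which we must lift to a triangle of $U$. The edge distribution may be polynomially sparse in $d$, so dense counting lemmas do not apply. We use instead the sifting and positivity arguments of Kelley and Meka \cite{KM}, in the form developed for graphs by Kelley, Lovett and Meka \cite{KLM}.

\subsection{Organisation}
Section~\ref{sec:upper} gives the upper bound in Theorem~\ref{thm:main}. In Section~\ref{sec:triangles} we prove a criterion for three sparse measures to support a triangle. Section~\ref{sec:lower} deduces Theorem~\ref{thm:lower} from this criterion and from Lemma~\ref{lem:side}, which is proved in Section~\ref{sec:side}. Section~\ref{sec:conclusion} contains open problems.

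Logarithms and entropies are to base $2$. We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy. Measures are nonnegative and live on finite sets. The total mass of $p$ is $|p|$, and the distance between measures is the $\ell^1$ distance $\|p-q\|$.

\section{The upper bound}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $\gamma'<\gamma$ and a digraph $D$ with $\delta^+(D)\geq\gamma'|D|$ and no directed cycle of length at most $3$. For $i,j\in V(D)$, say that $i$ \emph{records} $j$ if $ij$ is not an arc. Among any three vertices of $D$, not necessarily distinct, one is recorded by the other two, since they span an acyclic digraph.

Put $q=d^3+1$, $r=\lceil d^2\log d\rceil$ and $k=(1-\gamma')d+d/\log d$. Let $\mathcal S$ be the family of subsets of $[r]\times[q]$ that are unions of at most $k$ rows $\{a\}\times[q]$ and at most $2d/\log d$ points. The vertices of $U$ are the triples $(i,z,S)\in V(D)\times([r]\times[q])\times\mathcal S$. We join $(i,z,S)$ and $(i',z',S')$ when
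\[
S\cap S'=\varnothing,\qquad z'\in S\text{ if $i$ records $i'$},\qquad z\in S'\text{ if $i'$ records $i$}.
\]
In a closed walk of length $3$, the point $z$ of one vertex would lie in the sets of the other two. So $U$ has no loops or triangles. Also,
\[
|U|\leq|D|\,rq\,(er/k)^k(rq+1)^{2d/\log d}=d^{(1-\gamma'+o(1))d}.
\]

Let $G$ be triangle-free with maximum degree at most $d$. Choose $c:V(G)\to[q]$ so that distinct vertices at distance at most $3$ get distinct colours. For each vertex $v$, choose $i(v)\in V(D)$ and $a(v)\in[r]$ uniformly and independently. Let
\[
A_v=\{x\in N(v): i(v)\text{ records }i(x)\},\qquad B_v=\bigcup_{u\in N(v)}N(u).
\]
Say that $x\in N(v)$ \emph{collides at $v$} if $a(x)\in a(B_v)$. As $G$ is triangle-free, $B_v$ is disjoint from $N(v)$. So, given the values of $a$ on $B_v$, the neighbours of $v$ collide independently, each with probability at most $1/\log d$. By the Chernoff bound, the event that $|A_v|>k$ or that more than $2d/\log d$ neighbours collide at $v$ has probability $\exp(-\Omega(d/\log^2d))$. This event is mutually independent of all but $O(d^4)$ of the others. For large $d$, the Lov\'asz local lemma lets us avoid all of them.

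Put $z(x)=(a(x),c(x))$. Let $S_v$ consist of the rows $\{a(x)\}\times[q]$ for those $x\in A_v$ that do not collide at $v$, and the points $z(x)$ for those that do. Then $S_v\in\mathcal S$. Suppose that $uv$ is an edge and that $S_u$ meets $S_v$. A common point comes from some $x\in A_v$ and $x'\in A_u$ with $a(x)=a(x')$. Then $x$ collides at $v$ and $x'$ collides at $u$, so $c(x)=c(x')$ as well. This is impossible, since $x$ and $x'$ are distinct and at distance at most $3$. Hence $v\mapsto(i(v),z(v),S_v)$ is a homomorphism $G\to U$. Letting $\gamma'\to\gamma$ finishes the proof.
\end{proof}

\section{Triangles in sparse measures}\label{sec:triangles}

A \emph{tiling} of $\cX\times\cY$ is a partition into rectangles $A\times B$, called \emph{tiles}. For measures $p,q$ on $\cX\times\cY$, let
\[
\Delta_M(p,q)=\max_T\sum_{t\in T}|p(t)-q(t)|,
\]
where $T$ ranges over tilings with at most $2^M$ tiles. In particular, $\Delta_1(p,q)$ is the larger of the two distances between corresponding marginals.

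It is convenient to describe tilings by communication. Suppose that two players, holding $x$ and $y$, exchange at most $M$ bits, possibly using randomness. Once the randomness is fixed, the possible transcripts define a tiling. So the measures that $p$ and $q$ induce on transcripts are at distance at most $\Delta_M(p,q)$.

\begin{lemma}\label{lem:triangle}
There is an absolute constant $\delta>0$ such that the following holds for all $L\geq1/\delta$. Let $\alpha,\beta,\nu$ be probability measures on $\cX,\cY,\cZ$. Let
\[
p_{12}\leq2^L\alpha\times\beta,\qquad p_{23}\leq2^L\beta\times\nu,\qquad p_{31}\leq2^L\nu\times\alpha
\]
be measures such that $\Delta_{L^7}(p_{12},\alpha\times\beta)$, $\Delta_1(p_{23},\beta\times\nu)$ and $\Delta_{L^7}(p_{31},\nu\times\alpha)$ are all at most $\delta$. Then $p_{12}(x,y)p_{23}(y,z)p_{31}(z,x)>0$ for some $x,y,z$.
\end{lemma}

A function $f\geq0$ on $(\cX\times\cY,\alpha\times\beta)$ is \emph{$(\theta,C)$-spread} if
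\[
\E[f(x,y)a(x)b(y)]\leq C(\E a\cdot\E b)^{1-\theta}
\]
for all $[0,1]$-valued functions $a,b$. By concavity, it suffices to check this for indicator functions. We need two lemmas about spread functions. The first is a greedy decomposition, similar to those in \cite{AFKLM}.

\begin{lemma}\label{lem:decomp}
Let $L\geq2$ and $0<\theta<1$, and let $p\leq2^L\alpha\times\beta$ satisfy $|p|\leq2$. Then $p$ is the sum of a measure of mass at most $1/L$ and $2^{O(L/\theta)}$ measures $c_sf_s\cdot(\alpha_s\times\beta_s)$, where
\begin{enumerate}[(a)]
\item $\alpha_s$ and $\beta_s$ are $\alpha$ and $\beta$ conditioned on sets of measure at least $2^{-2L/\theta}$;
\item $f_s\leq2^{2L}$, and with respect to $\alpha_s\times\beta_s$ it has mean $1$ and is $(\theta,1)$-spread;
\item the marginals of $f_s\cdot(\alpha_s\times\beta_s)$ are within $2\theta$ of $\alpha_s$ and $\beta_s$.
\end{enumerate}
Hence $\sum_sc_s\alpha_s$ and $\sum_sc_s\beta_s$ are within $1/L+4\theta$ of the marginals of $p$.
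\end{lemma}

\begin{proof}
While the remaining measure $p'$ has mass more than $1/L$, choose a rectangle $A\times B$ maximising $c/\lambda^{1-\theta}$, where $c=p'(A\times B)$ and $\lambda=\alpha(A)\beta(B)>0$. Remove the restriction of $p'$ to this rectangle. Comparing with the whole space gives $\lambda^{1-\theta}/L\leq c\leq2^L\lambda$. Thus $\lambda\geq2^{-2L/\theta}$ and $c\geq\lambda/L$, which gives (a), the bound on $f_s$ and the bound on the number of steps. Comparing with subrectangles gives spreadness. Finally, (c) follows from spreadness and the inequality $t^{1-\theta}\leq t+\theta$.
\end{proof}

The second lemma is a version of the main analytic result of \cite{KLM}. We give the proof, as it is short with our definition of spreadness.

\begin{lemma}\label{lem:KM}
Let $L\to\infty$ and $\theta=L^{-3}$. Let $f$ and $g$ be functions on $(\cX\times\cY,\alpha\times\beta)$ and $(\cY\times\cZ,\beta\times\nu)$. Suppose that both are at most $2^{O(L)}$, have mean at least $1-o(1)$, and are $(\theta,1+o(1))$-spread. Then there are $\cX'\subseteq\cX$ and $\cZ'\subseteq\cZ$ of measure $1-o(1)$ such that the pairs $(x,z)\in\cX'\times\cZ'$ with $\E_yf(x,y)g(y,z)=0$ have measure at most $2^{-2L}$.
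\end{lemma}

\begin{proof}
Let $r(x)=\E_yf(x,y)$. Spreadness with $a=\mathbf 1_{r>1}$ and $b=1$ gives $\E(r-1)_+=o(1)$, and so $\E|r-1|=o(1)$. Thus $r=1+o(1)$ on a set $\cX'$ of measure $1-o(1)$. Condition $\alpha$ on $\cX'$ and divide $f$ by $r$. This preserves the hypotheses, and now each function $f_x=f(x,\cdot)$ has mean $1$. Do the same for the functions $g_z=g(\cdot,z)$.

Let $B=2^{O(L)}$ be an upper bound for $f$, and let $k=2\lceil L\rceil$. Put $F(x,x')=\E_yf_x(y)f_{x'}(y)$ and $t_j=\E F^j$. For fixed $x',y_1,\dots,y_{j-1}$, apply spreadness with $a(x)=B^{1-j}\prod_{i<j}f_x(y_i)$ and $b=f_{x'}/B$. We get
\[
\E_x\Bigl[F(x,x')\prod_{i<j}f_x(y_i)\Bigr]\leq(1+o(1))B^{j\theta}\Bigl(\E_x\prod_{i<j}f_x(y_i)\Bigr)^{1-\theta}.
\]
Average this against the probability density $\prod_{i<j}f_{x'}(y_i)$ and use Jensen's inequality. This gives $t_j\leq(1+o(1))t_{j-1}^{1-\theta}$ for $1\leq j\leq8k$. As $t_0=1$, we have $t_{8k}\leq2^k$.

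The moments $\E(F-1)^j=\|\E_x(f_x-1)^{\otimes j}\|_{L^2(\beta^j)}^2$ are nonnegative. The binomial theorem therefore gives $\binom{8k}k\E(F-1)^k\leq t_{8k}$, so $\E(F-1)^k\leq4^{-k}$. The same holds for $g$. By Cauchy--Schwarz,
\[
\E_{x,z}\bigl(\E_yf_x(y)g_z(y)-1\bigr)^k=\bigl\langle\E_x(f_x-1)^{\otimes k},\,\E_z(g_z-1)^{\otimes k}\bigr\rangle\leq4^{-k}.
\]
Since $k$ is even, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
We let $\delta\to0$, so that $L\to\infty$. Write $p_{12}=f\cdot(\alpha\times\beta)$. After discarding mass $o(1)$, we may assume that $\E_xf(x,y)\leq2$ for every $y$.

Apply Lemma~\ref{lem:decomp} to $p_{23}$ with $\theta=L^{-5}$, obtaining $2^{O(L^6)}$ pieces $c_sg_s\cdot(\beta_s\times\nu_s)$. The measures $\tilde\beta=\sum_sc_s\beta_s$ and $\tilde\nu=\sum_sc_s\nu_s$ are within $o(1)$ of $\beta$ and $\nu$. For each $s$, apply Lemma~\ref{lem:decomp} to $f\cdot(\alpha\times\beta_s)$ with $\theta=L^{-3}$, obtaining $2^{O(L^4)}$ pieces $c_{sr}f_{sr}\cdot(\alpha_{sr}\times\beta_{sr})$. Put $\tilde\alpha_s=\sum_rc_{sr}\alpha_{sr}$. We claim that
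\begin{equation}\label{eq:alpha}
\sum_sc_s\|\tilde\alpha_s-\alpha\|=o(1).
\end{equation}
Indeed, let the holder of $y$ announce $s$ with probability $c_s\beta_s(y)/\tilde\beta(y)$. Here and below, a player aborts if the denominator is zero. With one more bit, the holder of $x$ can announce whether $(s,x)$ lies in any given set. So the measures on $(s,x)$ induced by $p_{12}$ and by $\alpha\times\beta$ are within $o(1)$. Up to errors of mass $o(1)$, these measures are $c_s\tilde\alpha_s(x)$ and $c_s\alpha(x)$, which proves \eqref{eq:alpha}.

Now consider $g_s$ with respect to $\beta_{sr}\times\nu_s$. As $\beta_{sr}$ is $\beta_s$ conditioned on a set of measure at least $2^{-2L^4}$, this function is $(L^{-5},2^{2/L})$-spread, and hence $(L^{-3},1+o(1))$-spread. Let $h_s(y)=\E_{z\sim\nu_s}g_s(y,z)$. Since $\sum_rc_{sr}\beta_{sr}$ is within $o(1)$ of a measure bounded by $2\beta_s$,
\[
\sum_rc_{sr}\E_{\beta_{sr}}(1-h_s)_+\leq2\,\E_{\beta_s}(1-h_s)_++o(1)=o(1).
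\]
So, outside a set of pairs $(s,r)$ of total weight $\sum c_sc_{sr}=o(1)$, the mean of $g_s$ under $\beta_{sr}\times\nu_s$ is at least $1-o(1)$. Call the remaining pairs \emph{good}. For each good pair, let $\cX_{sr}$ and $\cZ_{sr}$ be the sets given by Lemma~\ref{lem:KM} for $f_{sr}$ and $g_s$.

Finally, consider the following protocol. The holder of $z$ announces $s$ with probability $c_s\nu_s(z)/\tilde\nu(z)$, and the holder of $x$ then announces $r$ with probability $c_{sr}\alpha_{sr}(x)/\tilde\alpha_s(x)$. They accept if $(s,r)$ is good and
\[
x\in\cX_{sr},\qquad z\in\cZ_{sr},\qquad\tilde\alpha_s(x)\geq\alpha(x)/2,\qquad\tilde\nu(z)\geq\nu(z)/2.
\]
Under $\nu\times\alpha$, the law of $(s,r,x,z)$ is within $o(1)$ of $c_sc_{sr}\alpha_{sr}(x)\nu_s(z)$, by \eqref{eq:alpha}, and they accept with probability $1-o(1)$. They use $O(L^6)$ bits, so the accepted outcomes also have mass $1-o(1)$ under $p_{31}$.

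Under $p_{31}$, each accepted outcome $(s,r,x,z)$ has mass at most $2^{L+2}c_sc_{sr}\alpha_{sr}(x)\nu_s(z)$. Hence those with $\E_{y\sim\beta_{sr}}f_{sr}(x,y)g_s(y,z)=0$ have total mass $O(2^{-L})$. Any other accepted outcome of positive mass gives the required $x,y,z$.
\end{proof}

\section{The lower bound}\label{sec:lower}

From now on, $U$ is a counterexample to Theorem~\ref{thm:lower}, so that $\log|U|\leq(1-\gamma-6\eps)d\log d$. We identify $U$ with its vertex set, and put
\[
K=\log d,\qquad\tau=d^{1-5\eps},\qquad N=\lceil d^{1-4\eps}\rceil.
\]
A quantity is \emph{negligible} if it is $O(d^{-c})$, where $c>0$ and the implied constant depend only on $\eps$. We write $\approx$ between numbers or measures at negligible distance. An event holds \emph{typically} if it fails with negligible probability. The notation $o(1)$ refers to $d\to\infty$ with $\eps$ fixed.

We use three standard facts about probability measures $p$ and $q$. If $\KL(p\|q)$ is negligible, then $p\approx q$, by Pinsker's inequality. If $p\approx q$, then typically $p/q\approx1$ under either measure. Lastly, the negative terms in $\KL(p\|q)$ sum to more than $-1$, so for $\lambda>1$,
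\begin{equation}\label{eq:tail}
p(\{p>\lambda q\})\leq\frac{\KL(p\|q)+1}{\log\lambda}.
\end{equation}

\subsection{A random edge}
The next lemma is the only place where we use the homomorphisms into $U$.

\begin{lemma}\label{lem:edge}
There is a random pair $(X,Y)$ of adjacent vertices of $U$, with the same law as $(Y,X)$, such that the following holds for every function $W$ on $U$. Write $W_X=W(X)$ and $W_Y=W(Y)$, and let $\pi$ be their common law. Then
\begin{enumerate}[(a)]
\item $I(W_X;W_Y)\leq2H(W_X)/d$;
\item with probability at least $1-(2H(W_X)+2)/d$ over $X$, the law of $W_Y$ given $X$ has relative entropy at most $1+\frac1d\log|U|$ with respect to $\pi$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:edge} follows from known entropy inequalities for random regular graphs; see Bowen \cite{Bowen} and Backhausz and Szegedy \cite{BS}. For (b), one divides the $\log|U|$ bits of a vertex among many nearly independent variables, a technique used for approximate homomorphisms by Fox and Zhao \cite{FZ} and by Gishboliner, Hurley and Wigderson \cite{GHW}. A full proof is in Appendix~\ref{app}.

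Let $P$ be the law of $(X,Y)$. We use the same letter for its marginal and conditional laws. Taking $W$ to be the identity in (a) gives $I(X;Y)\leq2K$.

Choose a function $W^0$ on $U$ minimising
\[
I(X;Y\mid W^0_Y)+d^{-1+2\eps}H(W^0_Y).
\]
Comparison with a constant function gives $H(W^0_Y)\leq2Kd^{1-2\eps}$. For $x,y\in U$, we say that $x$ \emph{overlooks} $y$ if
\[
P\bigl(W^0_Y=W^0(y)\mid X=x\bigr)\leq\tau\,P\bigl(W^0_Y=W^0(y)\bigr).
\]
Let $m(x)$ be the probability that $x$ overlooks $Y$, given $X=x$. By Lemma~\ref{lem:edge}(b) and \eqref{eq:tail}, typically
\begin{equation}\label{eq:m}
m(X)\geq1-\frac{(1-\gamma-6\eps)K+2}{(1-5\eps)K}\geq\gamma+\eps.
\end{equation}

\subsection{A regularity lemma}
We now regularise $P$ by minimising an entropy potential, in the spirit of Tao \cite{Tao}. We identify a tiling $T$ of $U\times U$ with the random tile containing $(X,Y)$. Let $P^T$ be the law that keeps the distributions of $(X,T)$ and $(Y,T)$, but makes $X$ and $Y$ independent given $T$. If $T'$ refines $T$, then
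\begin{equation}\label{eq:refine}
I(X;Y\mid T)-I(X;Y\mid T')\geq\KL\bigl(\text{law of $T'$ under }P\,\big\|\,\text{law of $T'$ under }P^T\bigr)\geq0.
\end{equation}
This follows from the chain rule, because $I(X;Y\mid T)=\KL(P\|P^T)$ and $P^T$ is a product measure on each tile of $T'$. (For the monotonicity, see also \cite{RZ}.)

Let $W$ be a function on $U$ that determines $W^0$. Its values are called \emph{types}, and the rectangles $W^{-1}(w)\times W^{-1}(w')$ are called \emph{cells}. Let $T_1$ be the tiling that splits each cell into at most four rectangles, according to whether $x$ overlooks $y$ and whether $y$ overlooks $x$. Let $T_2$ and $T_3$ be tilings that refine $T_1$ and are, like $T_1$, invariant under transposition. Let $\ell_i$ be the logarithm of the largest number of tiles of $T_i$ in a cell, and put $S=(Y,T_2,T_3)$. With $\eta_2=K^{-17}$ and $\eta_3=K^{-20}$, we fix $W,T_2,T_3$ minimising
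\[
\Psi=d^{-1+3\eps}H(W_X\mid W^0_X)+\eta_3I(X;S\mid W_X)+\sum_{i=2}^3\bigl(I(X;Y\mid T_i)+\eta_i\ell_i\bigr).
\]
The choice $W=W^0$ and $T_2=T_3=T_1$ has $\Psi=O(K)$. Therefore
\begin{equation}\label{eq:sizes}
H(W_X\mid W_X^0)=O(Kd^{1-3\eps}),\qquad\ell_1\leq2,\qquad\ell_2=O(K^{18}),\qquad\ell_3=O(K^{21}).
\end{equation}
Let $\pi$ be the law of $W_X$, and write $P(w\mid x)=P(W_Y=w\mid X=x)$.

A \emph{message from $X$} is a random variable $V$, conditionally independent of $Y$ given $X$, such that $I(V;X\mid W_X)\leq NK^{O(1)}$. For example, $N$ conditionally independent copies of $S$ given $X$ form a message, since $I(X;S\mid W_X)\leq2K+\ell_2+\ell_3$. Messages from $Y$ are defined symmetrically.

\begin{lemma}\label{lem:reg}
The following statements hold, as do those with $X$ and $Y$ exchanged.
\begin{enumerate}[(a)]
\item The law of $(W_X,W_Y)$ is $\approx\pi\times\pi$.
\item Typically, if $X$ overlooks $Y$ then $P(W_Y\mid X)\leq2\tau\pi(W_Y)$.
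\item For every message $V$ from $X$, the quantity $I(V;S\mid W_X)$ is negligible.
\item Let $i\in\{2,3\}$, $M_2=K^{16}$ and $M_3=K^{19}$, and let $V$ be a message from $Y$. For each value of $(T_i,V)$, fix a tiling with at most $2^{M_i}$ tiles, and let $\Theta$ be its tile containing $(X,Y)$. Then the laws of $(T_i,V,\Theta)$ under $P$ and under $P^{T_i}$ are within $o(1)$, where $V$ is generated from $Y$ in the same way in both cases.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:edge}(a), as $H(W_X)=O(Kd^{1-2\eps})$. The minimality of $W^0$ and \eqref{eq:sizes} give
\[
I(X;W_Y\mid W_Y^0)=I(X;Y\mid W^0_Y)-I(X;Y\mid W_Y)=O(Kd^{-\eps}).
\]
So typically $P(W_Y\mid X,W^0_Y)\leq2P(W_Y\mid W^0_Y)$, which implies (b).

For (c) and (d), we use the strong functional representation lemma of Li and El Gamal \cite{LEG}. It states that, for any random variables $A$ and $B$, one can realise $B$ as a function of $(A,\Omega)$, where $\Omega$ is independent of $A$ and
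\[
H(B\mid\Omega)\leq I(A;B)+\log(I(A;B)+1)+4.
\]
Apply this separately on each type. A message from $X$ then takes the form $V=V_\Omega(X)$, where $\Omega$ is independent of $(X,Y)$ and $H(V\mid W_X,\Omega)\leq NK^{O(1)}$. The same holds for $Y$. Note that $d^{-1+3\eps}NK^{O(1)}$ is negligible.

For (c), fix $\Omega$, replace $W$ by $(W,V_\Omega)$, and intersect all tiles with the new cells. The sum in $\Psi$ does not increase, by \eqref{eq:refine}, and $I(X;S\mid W_X)$ decreases by $I(V_\Omega(X);S\mid W_X)$. Using minimality and averaging over $\Omega$, we obtain
\[
\eta_3I(V;S\mid W_X)\leq\eta_3I(V;S\mid W_X,\Omega)\leq d^{-1+3\eps}H(V\mid W_X,\Omega).
\]

For (d), fix $\Omega$ and let $T'$ be the refinement of $T_i$ defined by $V_\Omega(Y)$ and $\Theta$. Modify $W$ and the tilings as before, and then replace $T_i$ by the common refinement of $T'$ and its transpose. Each of $\ell_i$ and $I(X;S\mid W_X)$ increases by at most $2M_i$. Minimality and \eqref{eq:refine} give
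\[
I(X;Y\mid T_i)-I(X;Y\mid T')\leq d^{-1+3\eps}H(V_\Omega(Y)\mid W_Y)+4\eta_iM_i.
\]
The right-hand side has average $O(1/K)$ over $\Omega$. Now (d) follows from \eqref{eq:refine} and Pinsker's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
A \emph{random frame} has three corners $1,2,3$, which receive independent types with law $\pi$. Given these types, each side independently receives a tile. The side opposite corner $k$, whose ends have types $w$ and $w'$, receives $t\in T_k$ with probability
\[
P(t\mid w,w')\coloneqq P(T_k=t\mid W_X=w,\,W_Y=w').
\]
By Lemma~\ref{lem:reg}(a), cells of $P$-probability zero occur with negligible probability; on them we choose a tile uniformly. A tile can be read from either end, by transposition. Since every $T_k$ refines $T_1$, the frame specifies whether corner $i$ overlooks corner $j$. Let $Q$ denote the law of the frame.

For a tile $t$ and $x\in U$, put $P(t\mid x)=P((X,Y)\in t\mid X=x)$. If $t$ and $v$ are the two tiles at corner $i$, read from $i$, let $\mu_i$ be the probability measure on $U$ proportional to $P(x)P(t\mid x)P(v\mid x)$. We will see that it is typically well defined.

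The key lemma says that a side of the frame can be realised by edges of $U$ as soon as one of its ends overlooks the opposite corner.

\begin{lemma}\label{lem:side}
Let $\{i,j,k\}=\{1,2,3\}$. Suppose that either $j=k-1$ and $M=K^{15}$, or $k=1$ and $M=1$. Then the following holds with $Q$-probability $1-o(1)$. If corner $i$ overlooks corner $k$, then there is a measure $p$, supported on adjacent pairs of vertices of $U$, such that
\[
p\leq2^{K^2+2}\mu_i\times\mu_j\qquad\text{and}\qquad\Delta_M(p,\mu_i\times\mu_j)=o(1).
\]
\end{lemma}

Let $\bar m(w)$ be the probability that a corner of type $w$ overlooks a given other corner. Apply Lemma~\ref{lem:reg}(c) with $V$ the sign of $m(X)-\E[m(X)\mid W_X]$. As $S$ determines whether $X$ overlooks $Y$, this difference has negligible expected absolute value. Together with Lemma~\ref{lem:reg}(a), this shows that typically
\begin{equation}\label{eq:mbar}
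m(X)\approx\bar m(W_X).
\end{equation}
(The side used to define $\bar m$ affects it only through cells of probability zero, so \eqref{eq:mbar} holds for each side.)

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n_0$ be a large constant depending on $\eps$. Give $n_0$ points independent types with law $\pi$, and give each pair of points a tile of $T_1$, as in a frame. Draw an arc $a\to b$ if $a$ overlooks $b$. Given the type $w$ of $a$, the possible arcs leaving $a$ are independent, each with probability $\bar m(w)$. By \eqref{eq:m} and \eqref{eq:mbar}, typically $\bar m(w)\geq\gamma+\eps/2$. So with probability at least $1/2$, all out-degrees exceed $\gamma n_0$.

In that case there is a directed cycle of length $2$ or $3$. Hence we can name three distinct points $1,2,3$ so that
\begin{equation}\label{eq:pattern}
1\to3,\qquad3\to2,\qquad\text{and}\qquad2\to1\ \text{ or }\ 3\to1.
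\end{equation}
For a cycle of length $2$, take $1$ and $3$ on the cycle, and let $2$ be another out-neighbour of $3$. By the union bound, a random frame satisfies \eqref{eq:pattern} with probability at least $1/(2n_0^3)-o(1)$.

For large $d$, some frame therefore satisfies both \eqref{eq:pattern} and the conclusion of Lemma~\ref{lem:side} for all of $(i,j,k)=(1,2,3)$, $(3,1,2)$, $(2,3,1)$ and $(3,2,1)$. We obtain measures $p_{12},p_{31},p_{23}$ on adjacent pairs that satisfy the hypotheses of Lemma~\ref{lem:triangle}, with $(\alpha,\beta,\nu)=(\mu_1,\mu_2,\mu_3)$ and $L=K^2+2$. Thus $U$ contains a triangle, a contradiction.
\end{proof}

Together with Section~\ref{sec:upper}, this proves Theorem~\ref{thm:main}.

\section{Proof of Lemma~\ref{lem:side}}\label{sec:side}

We first describe the strategy. We start from a random edge $(x,y)$ on the side $ij$, and generate the rest of the frame. The holder of $y$ proposes $N$ random tiles leading to the third corner, and the holder of $x$ selects one that suits $x$. Since $x$ overlooks the third corner, about one proposal in $\tau$ is selected, and $N$ is much larger than $\tau$. We then show that, given the resulting frame, $(x,y)$ looks like a sample from $\mu_i\times\mu_j$.

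\subsection{The ideal law}
Let $w_x,w_y,w$ be the types at corners $i,j,k$. Write $T=T_k$. Let $t\in T$, $u\in T_i$ and $v\in T_j$ be the tiles read from $i$ to $j$, from $j$ to $k$, and from $i$ to $k$, respectively. We only consider triples $(t,u,v)$ whose types match in this way. Thus
\[
Q(t,u,v)=Q(t)\,\pi(w)P(u\mid w_y,w)P(v\mid w_x,w).
\]
Put $P(t,v)=\sum_xP(x,t)P(v\mid x)$ and $P(t,u)=\sum_yP(y,t)P(u\mid y)$. By Lemma~\ref{lem:reg}(a) and (c), these laws are $\approx Q(t,v)$ and $\approx Q(t,u)$. In particular, $\alpha=\mu_i$ and $\beta=\mu_j$ are typically well defined, and
\begin{equation}\label{eq:bayes}
P(x,t)P(v\mid x)=P(t,v)\alpha(x),\qquad P(y,t)P(u\mid y)=P(t,u)\beta(y).
\end{equation}

Call $v$ \emph{light} if, on $v$, the first vertex overlooks the second. Let $P^*(v\mid x)$ and $Q^*(v\mid w_x)$ be $P(v\mid x)$ and $Q(v\mid w_x)$ conditioned on $v$ being light. The normalising factors are $m(x)$ and $\bar m(w_x)$; if one vanishes, we take the corresponding measure to be zero.

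Fix a sufficiently large negligible $\zeta$. A triple $(t,u,v)$ of positive $Q$-probability is \emph{regular} if $v$ is light, $\bar m(w_x)\geq1/3$, and each of $P(t)$, $P(u)$, $P(t,u)$, $P(t,v)$ is within a factor $1\pm\zeta$ of the corresponding value of $Q$. A quadruple $(x,t,u,v)$ is \emph{regular} if, in addition,
\[
m(x)=(1\pm\zeta)\bar m(w_x)\qquad\text{and}\qquad P(w\mid x)\leq2\tau\pi(w).
\]
Under the law $P(x,t)P(v\mid x)P(u\mid w_y,w)$, the triple $(t,u,v)$ has law $\approx Q$. By \eqref{eq:m}, \eqref{eq:mbar} and Lemma~\ref{lem:reg}(b), the probability that $v$ is light but the quadruple is not regular is negligible. In particular, irregular triples with $v$ light have negligible $Q$-probability.

Define the \emph{ideal law} by
\[
R_0(x,y,t,u,v)=\frac{Q(t,u,v)}{\bar m(w_x)}\,\alpha(x)\beta(y)
\]
on regular triples, and by zero elsewhere. It has mass at most $1$. For $(x,y)\in t$, define two measures on pairs $(u,v)$ by
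\[
\iota_{xt}(u,v)=P^*(v\mid x)P(u\mid w_y,w),\qquad\rho_{xy}(u,v)=\frac{P^*(v\mid x)P(u\mid y)}{\pi(w)}
\]
on regular quadruples, and by zero elsewhere. By the previous paragraph and \eqref{eq:m}, typically $|\iota_{XT}|\approx1$. From \eqref{eq:bayes} and regularity we obtain
\begin{align}
P(x,t)\,\iota_{xt}(u,v)&\approx R_0(x,t,u,v)&&\text{as measures,}\label{eq:iota}\\
P^T(x,y)\,\rho_{xy}(u,v)&\leq(1+O(\zeta))R_0(x,y,t,u,v)&&\text{pointwise.}\label{eq:rho}
\end{align}
For \eqref{eq:rho}, note that on a regular quadruple its left-hand side equals
\[
\frac{P(t,v)P(t,u)}{P(t)\,\pi(w)\,m(x)}\,\alpha(x)\beta(y),
\]
and that $Q(t,v)Q(t,u)=Q(t)\pi(w)Q(t,u,v)$.

\subsection{Generating the frame}
Write $\xi=(X,T)$, and let $P(u\mid w_y)=P(u)/\pi(w_y)$. The next claim says that, from the point of view of $\xi$, the proposals made by $Y$ behave as if they depended only on its type.

\begin{claim}\label{cl:conc}
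Suppose that $0\leq e(\xi,u)\leq O(\tau)$, that $\sum_\xi P(\xi\mid w_y)e(\xi,u)=O(1)$ for every $u$, and that $\sum_uP(u\mid w_y)e(\xi,u)=O(1)$ for every $\xi$. Let $V$ be a message from $Y$, and let $0\leq g(\xi,V,u)\leq e(\xi,u)$. Put
\[
Z=\sum_uP(u\mid Y)g(\xi,V,u),\qquad\bar Z=\sum_uP(u\mid W_Y)g(\xi,V,u).
\]
Then typically $Z\approx\bar Z$, both under $P$ and under $P^T$.
\end{claim}

\begin{proof}
First consider a third law, under which $\xi$ and $(Y,V)$ are independent given $W_Y$. Let $\xi_1,\dots,\xi_N$ be samples from $P(\xi\mid W_Y)$, independent of each other and of $(Y,V)$ given $W_Y$. Let $s_a$ be the sign of $Z-\bar Z$ at $(\xi_a,V,Y)$. Then $V'=(V,(\xi_a,s_a)_{a\leq N})$ is a message from $Y$. Put
\[
G(V',u)=\frac1N\sum_{a=1}^Ns_a\,g(\xi_a,V,u).
\]
Draw $u$ from $P(\cdot\mid Y)$ and $u'$ from $P(\cdot\mid W_Y)$, using fresh randomness. Then
\[
\E|Z-\bar Z|=\E G(V',u)-\E G(V',u').
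\]
By Lemma~\ref{lem:reg}(c), the laws of $(V',u)$ and $(V',u')$ are at negligible distance. We have $|G|\leq\frac1N\sum_ae(\xi_a,\cdot)$, and the $\xi_a$ are independent of $u$ and $u'$ given $W_Y$. So $G$ has second moment $O(1+\tau/N)=O(1)$ in both cases. By Cauchy--Schwarz, $\E|Z-\bar Z|$ is negligible under the third law.

To transfer this, draw $u_1,\dots,u_N$ independently from $P(\cdot\mid Y)$, and put $\hat Z=\frac1N\sum_ag(\xi,V,u_a)$. Given $(\xi,V,Y)$, it has mean $Z$ and variance $O(\tau Z/N)$. So under all three laws, typically $|\hat Z-Z|\leq d^{-\eps/4}\sqrt Z$. Since $\bar Z=O(1)$, it follows that $Z\approx\bar Z$ holds typically if and only if $\hat Z\approx\bar Z$ does.

Both $\hat Z$ and $\bar Z$ are functions of $\xi$ and the message $V''=(V,u_1,\dots,u_N)$. Under $P$, the quantity $I(\xi;V''\mid W_Y)$ is negligible by Lemma~\ref{lem:reg}(c). Under $P^T$ it equals $I(T;V''\mid W_Y)$, which is negligible too. So the three laws of $(\xi,V'')$ are at negligible distance, and the claim follows.
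\end{proof}

Take $e(\xi,u)=\sum_vP^*(v\mid x)/\pi(w)$, summed over those $v$ for which $(x,t,u,v)$ is regular. Regularity gives $e\leq7\tau$. It also gives $P(u\mid w_y)=(1\pm\zeta)\pi(w)P(u\mid w_y,w)$, so the average of $e$ over $u$ is at most $1+\zeta$. Its average over $\xi$ is at most
\[
O(1)\sum_{t,v}\frac{Q(t,v)}{\pi(w_y)\pi(w)}=O(1),
\]
where the sum is over pairs with the types $w_y,w$ prescribed by $u$. Hence Claim~\ref{cl:conc} applies. For every message $V$ from $Y$ and every $[0,1]$-valued function $\varphi(\xi,V,u,v)$, typically
\begin{equation}\label{eq:test}
\sum_{u,v}\rho_{XY}(u,v)\,\varphi\approx\sum_{u,v}\iota_{XT}(u,v)\,\varphi,
\end{equation}
under both $P$ and $P^T$. In particular, typically $|\rho_{XY}|\approx1$. Let $\bar\rho_{xy}=\rho_{xy}/|\rho_{xy}|$, with an arbitrary choice if $|\rho_{xy}|=0$. Define the \emph{real law} by
\[
R(x,y,t,u,v)=P(x,y)\,\bar\rho_{xy}(u,v)\qquad\text{for }(x,y)\in t.
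\]

The holders of $x$ and $y$, who both know $t$, can sample from $\bar\rho_{xy}$ by rejection. The holder of $y$ sends a message $V=(u_1,\dots,u_N)$ of independent samples from $P(\cdot\mid y)$. For each $a$, the holder of $x$ keeps at most one pair $(u_a,v)$. The probability of keeping $(u_a,v)$ is $P^*(v\mid x)/(7\tau\pi(w))$ if the quadruple is regular, and zero otherwise. Each index is kept with probability $|\rho_{xy}|/(7\tau)$, and the kept pairs are independent samples from $\bar\rho_{xy}$. Since $N/\tau\geq d^\eps$, typically at least $n\coloneqq\lceil K^5\rceil$ pairs are kept.

Let $(X,Y)\sim P$, and let $\omega_1,\dots,\omega_n$ be independent samples from $\bar\rho_{XY}$. Up to a negligible error, $\omega_1,\dots,\omega_{a-1}$ can be computed from $\xi$, $V$ and independent randomness. So in \eqref{eq:test}, we may test $\omega_a$ against any $[0,1]$-valued function that also depends on these earlier samples. By induction on $a$,
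\begin{equation}\label{eq:many}
\text{the law of }(X,T,\omega_1,\dots,\omega_n)\text{ is }\approx P(x,t)\prod_{a=1}^n\iota_{xt}(\omega_a).
\end{equation}
The total error is negligible because $n$ is polylogarithmic in $d$.

\subsection{Comparing the two laws}

\begin{claim}\label{cl:short}
Suppose that $j=k-1$. For each $(t,u,v)$, fix a tiling with at most $2^{K^{15}}$ tiles, and let $\Theta$ be its tile containing $(x,y)$. Then $R$ and $R_0$ induce measures on $(t,u,v,\Theta)$ that are within $o(1)$.
\end{claim}

\begin{proof}
Run the sampling procedure, and let the holder of $x$ announce the first kept index $a$ together with its tile $v$. Given $(T,V)$, this takes $\log N+\ell_j+O(1)$ bits. Specifying $\Theta$ as well gives, for each value of the randomness used by the holder of $x$, a tiling with at most $2^{M_k}$ tiles, by \eqref{eq:sizes}. The procedure typically succeeds under both $P$ and $P^T$. By Lemma~\ref{lem:reg}(d), the law of $(t,u,v,\Theta)$ therefore changes by $o(1)$ when $R=P\bar\rho$ is replaced by $P^T\bar\rho$.

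By \eqref{eq:rho}, the probability measure $P^T\bar\rho$ is bounded by $R_0$ plus a measure of negligible mass. As $|R_0|\leq1$, we have $P^T\bar\rho\approx R_0$.
\end{proof}

When $k=1$, the tile $v$ is too long to be announced in this way. We use the $n$ independent samples instead.

\begin{claim}\label{cl:long}
Suppose that $k=1$. Then the marginals of $R$ and $R_0$ on $(x,t,u,v)$ are within $o(1)$, and so are their marginals on $(y,t,u,v)$.
\end{claim}

\begin{proof}
The first statement follows from \eqref{eq:iota} and \eqref{eq:many}. For the second, define
\[
\sigma_{yt}(u,v)=\frac{Q^*(v\mid w_x)P(u\mid y)}{\pi(w)}
\]
on regular triples, and let it be zero elsewhere. By \eqref{eq:bayes},
\begin{equation}\label{eq:sigma}
P(y,t)\,\sigma_{yt}(u,v)=(1\pm\zeta)R_0(y,t,u,v).
\end{equation}
Write $\omega_a=(u_a,v_a)$. We claim that, with probability $1-o(1)$, the tuple $(x,y,\omega_1,\dots,\omega_n)$ satisfies
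\begin{enumerate}[(i)]
\item $|\rho_{xy}|\geq1-n^{-2}$ and $|\sigma_{yt}|\leq1+n^{-2}$;
\item $P(x,y)\leq2^{K^2}P(y,t)P(x\mid w_x)$;
\item $\sum_{x'}P(x'\mid w_x)\prod_aP^*(v_a\mid x')\leq2\prod_aQ^*(v_a\mid w_x)$.
\end{enumerate}
The first part of (i) was proved above. For the second part, apply Claim~\ref{cl:conc} with $g=e=\sum_vQ^*(v\mid w_x)/\pi(w)\leq3$, summed over regular triples; here $\bar Z\leq1+\zeta$. Property (ii) follows from \eqref{eq:tail}, since $I(X;Y,T_1\mid W_X)\leq2K+2$.

For (iii), draw $6n$ tiles independently from $P(v\mid X)$. By Lemma~\ref{lem:reg}(a) and repeated use of Lemma~\ref{lem:reg}(c), their joint law with $W_X$ is $\approx$ that of independent samples from $Q(v\mid W_X)$. By \eqref{eq:m}, typically at least $n$ of them are light. Keeping the first $n$ light tiles, we get
\[
\pi(w_x)\sum_{x'}P(x'\mid w_x)\prod_aP^*(v_a\mid x')\approx\pi(w_x)\prod_aQ^*(v_a\mid w_x)
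\]
as measures on $(w_x,v_1,\dots,v_n)$. By \eqref{eq:many}, the left-hand side is $\approx$ the law of this tuple in our experiment. So (iii) holds typically.

Fix $(y,t,\omega_1,\dots,\omega_n)$, and sum over those $x$ with $(x,y)\in t$ for which (i)--(iii) hold. By the definitions of $\rho$ and $\sigma$,
\begin{equation}\label{eq:dominate}
\sum_xP(x,y)\prod_a\bar\rho_{xy}(\omega_a)\leq2^{K^2+2}P(y,t)\prod_a\sigma_{yt}(\omega_a).
\end{equation}
Let $E$ be any set of tuples $(y,t,u,v)$, with sections $E_{yt}$. If $|\sigma_{yt}|\leq1+n^{-2}$, then by Hoeffding's inequality the event
\[
\frac1n\bigl|\{a:\omega_a\in E_{yt}\}\bigr|>\sigma_{yt}(E_{yt})+\frac1K
\]
has $\sigma_{yt}^{\otimes n}$-measure at most $2\exp(-2K^3)$. By \eqref{eq:dominate}, this event has probability $o(1)$ in our experiment. Taking expectations and using \eqref{eq:sigma}, we find that $R(E)\leq R_0(E)+o(1)$. This holds uniformly in $E$, and $|R_0|\leq|R|=1$, so the claim follows.
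\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:side}]
Discard from $R$ all pairs $(x,y)$ with $|\rho_{xy}|<1/2$ or $P(x,y)>2^{K^2}P^T(x,y)$, and call the result $R'$. Since $\KL(P\|P^T)\leq2K$, we lose mass $o(1)$, by \eqref{eq:tail}. For each regular triple, define
\[
p_{tuv}(x,y)=\frac{R'(x,y,t,u,v)}{R_0(t,u,v)}.
\]
This measure is supported on adjacent pairs, and \eqref{eq:rho} gives $p_{tuv}\leq2^{K^2+2}\alpha\times\beta$. By Claim~\ref{cl:short} or Claim~\ref{cl:long}, as appropriate,
\[
\sum_{(t,u,v)\text{ regular}}R_0(t,u,v)\,\Delta_M(p_{tuv},\alpha\times\beta)=o(1).
\]
We have $Q\leq R_0$ on regular triples, and irregular triples with $v$ light have negligible $Q$-probability. The lemma now follows from Markov's inequality.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} identifies the limit of $\log h(d)/(d\log d)$ as $1-\gamma$, but gives no new bound on $\gamma$ itself. Closing the numerical gap between $0.6535$ and $2/3$ is exactly the problem of determining $\gamma$. It would be interesting to know whether the undirected formulation can help with that problem.

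One can ask the same question for any connected graph $F$ in place of the triangle, where neither $G$ nor the target may admit a homomorphism from $F$. For $F=C_5$ and $F=K_4$, the natural construction stores about $d^2$ edges at each vertex and has $2^{O(d^2\log d)}$ vertices. We do not know whether $2^{d^{2-o(1)}}$ vertices are necessary in either case. Our argument relies on $I(X;Y)$ being very small compared with $d$, which Lemma~\ref{lem:edge} no longer guarantees for targets of that size.

\appendix

\section{Proof of Lemma~\ref{lem:edge}}\label{app}

In this appendix $d$, $g$ and $U$ are fixed, and $n\to\infty$ through even integers. Let $\sigma_1,\dots,\sigma_d$ be independent uniformly random perfect matchings of $[n]$, viewed as involutions. Entropies refer to a uniformly random $v\in[n]$.

Fix a colouring $f$ of $[n]$ with at most $|U|^{d+1}$ colours, whose classes have sizes $n\pi_a$. The number of matchings $\sigma$ for which $(f(v),f(\sigma v))$ has a given feasible symmetric law $p$ is
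\[
\frac{\prod_a(n\pi_a)!}{\prod_{a<b}(np_{ab})!\,\prod_a2^{np_{aa}/2}(np_{aa}/2)!}.
\]
By Stirling's formula, this is a fraction $2^{-nI(p)/2+o(n)}$ of all matchings, where $I(p)$ is the mutual information of $p$. There are at most $2^{nH(\pi)}$ colourings with these class sizes, and polynomially many choices of the laws involved. By the union bound, with high probability every such colouring satisfies
\begin{equation}\label{eq:edgevertex}
\sum_{i=1}^dI\bigl(f(v);f(\sigma_iv)\bigr)\leq2H(f(v))+o(1).
\end{equation}
If $f$ uses at most $|U|$ colours, we may also apply \eqref{eq:edgevertex} to $F(v)=(f(v),f(\sigma_1v),\dots,f(\sigma_dv))$. Both $F(v)$ and $F(\sigma_iv)$ determine $(f(v),f(\sigma_iv))$, so
\begin{equation}\label{eq:star}
H(F(v))\geq\frac12\sum_{i=1}^dH\bigl(f(v),f(\sigma_iv)\bigr)-o(1)\geq(d-1)H(f(v))-o(1).
\end{equation}

The union of the matchings has $O(1)$ double edges and cycles shorter than $g$ in expectation. So we can choose matchings that satisfy \eqref{eq:edgevertex}, and whose union becomes a graph of girth at least $g$ after deleting $o(n)$ vertices. Take a homomorphism from that graph to $U$, and extend it arbitrarily to $\phi:[n]\to U$. Let $(X,Y_1,\dots,Y_d)$ be a subsequential limit in law of $(\phi(v),\phi(\sigma_1v),\dots,\phi(\sigma_dv))$. Each $(X,Y_i)$ is symmetric and supported on adjacent pairs. Let $Y=Y_i$ for an independent uniformly random $i\in[d]$.

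Part (a) follows from \eqref{eq:edgevertex} and the convexity of relative entropy. For (b), let $B\subseteq U$ be the set of vertices violating the stated bound, and suppose that $b=P(X\in B)>0$. Put $f=(W,\mathbf 1_B)$ and $\mathbf W=(W(Y_1),\dots,W(Y_d))$. By \eqref{eq:star}, the relative entropy of $(f(X),f(Y_1),\dots,f(Y_d))$ with respect to the product of its marginals is at most $2H(f(X))\leq2H(W_X)+2$. Hence the law of $\mathbf W$ given $X\in B$ has relative entropy at most $(2H(W_X)+2)/b$ with respect to $\pi^d$. As $I(X;\mathbf W\mid X\in B)\leq\log|U|$, we obtain
\[
\E\bigl[\KL(\text{law of $\mathbf W$ given }X\,\|\,\pi^d)\bigm|X\in B\bigr]\leq\log|U|+\frac{2H(W_X)+2}{b}.
\]
Relative entropy with respect to a product measure is superadditive over the coordinates. By convexity and the definition of $B$, the left-hand side is therefore at least $d+\log|U|$. Thus $b\leq(2H(W_X)+2)/d$, as required. \qed

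\end{document}
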